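\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Controls and tangent cones in sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mohsen determined the Gromov--Hausdorff limits of a sub-Riemannian manifold under rescaling around moving base points. We give a short and elementary proof of his theorem, which uses neither groupoids nor privileged coordinates. We show that at scale $t$ the Carnot--Carath\'eodory distance agrees, up to a locally uniform error $O(t^{1/N})$, with the distance from a point to a translated linear subspace in the free nilpotent group of step $N$.
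\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $X_1,\dots,X_m$ be smooth vector fields on a manifold $M$ whose iterated brackets of length at most $N$ span every tangent space, and let $d$ be their Carnot--Carath\'eodory distance. Mitchell \cite{Mit} at regular points, and Bella\"iche \cite{Bel} at all points, showed that $(M,t^{-1}d,x)$ converges as $t\to0^+$ to a homogeneous space of a nilpotent group. Near a singular point the convergence need not be uniform in $x$, and other limits appear when $x$ moves with $t$. Mohsen \cite{Moh} found all of them.

To state his result, let $\g=\g^1\oplus\dots\oplus\g^N$ be the free nilpotent Lie algebra of step $N$ on generators $e_1,\dots,e_m$, and let $G$ be $\g$ with the Baker--Campbell--Hausdorff product. The dilation $\alpha_t$ is multiplication by $t^j$ on $\g^j$. Let $\natural$ be the linear map from $\g$ to vector fields which replaces $e_i$ by $X_i$ in each bracket of length at most $N$. We put $\natural_t=\natural\circ\alpha_t$ and
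\[
K_{x,t}=\{v\in\g:\natural_t(v)(x)=0\}=\alpha_{1/t}(K_{x,1}),\qquad x\in M,\ t>0.
\]
This is a linear subspace of codimension $\dim M$. In general it is not a subalgebra.

\begin{thmx}[Mohsen]\label{thm:A}
Suppose that $x_n\to x$, $t_n\to0^+$, and $K_{x_n,t_n}\to\h$ in the Grassmannian of $\g$. Then $\h$ is the Lie algebra of a closed subgroup $H=\exp(\h)$ of $G$, and
\[
\lim_{n\to\infty}(M,t_n^{-1}d,x_n)=(G/H,d_{G/H},H)
\]
in the pointed Gromov--Hausdorff sense. Here $d_{G/H}$ is the Carnot--Carath\'eodory distance of the vector fields that $e_1,\dots,e_m$ induce on $G/H$.
\end{thmx}

The Grassmannian is compact, so any sequence $(x_n,t_n)\to(x,0)$ has a subsequence to which the theorem applies.

The proof in \cite{Moh} glues the spaces $G/H$ to $M\times M\times(0,\infty)$ to form a groupoid. It then builds a topology and fibrewise smooth charts on this groupoid, and shows that the rescaled distance extends continuously. Among its inputs are an exact composition law for flows from \cite[Appendix A]{AMY}, the period bounding lemma, and a continuity theorem for sub-Riemannian distances from \cite{ABB}.

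We work with the distance directly. A \emph{control} is a function $u\in L^1([0,1],\g)$, and $\norm{u}$ is its $L^1$ norm. It drives one equation on $M$ and one on $G$:
\[
\gamma'(s)=\natural_t(u(s))(\gamma(s)),\quad\gamma(0)=x,
\qquad\qquad
g'(s)=u(s)^R(g(s)),\quad g(0)=0.
\]
Here $v^R$ is the right invariant vector field defined by $v\in\g$. We write $\Phi_t^u(x)=\gamma(1)$ and $E(u)=g(1)$. Let $d_G$ be the Carnot--Carath\'eodory distance of $e_1^R,\dots,e_m^R$. Theorem \ref{thm:A} will follow from an estimate in which no limit is taken.

\begin{thmx}\label{thm:B}
For every compact $Q\subseteq M$ and $R>0$ there are $C,t_0>0$ such that
\[
\Big|\,t^{-1}d\big(\Phi_t^u(x),\Phi_t^v(x)\big)-d_G\big(E(u),E(v)K_{x,t}\big)\Big|\le Ct^{1/N}
\]
for all $x\in Q$, all $0<t\le t_0$ and all controls $u,v$ of norm at most $R$.
\end{thmx}

The idea is as follows. In any fixed chart, $E(u)$ determines $\Phi_t^u(x)$ up to a Euclidean error $O(t^{N+1})$. Such an error is harmless in two ways. It can be corrected in $M$ by a horizontal path of length $O(t^{1+1/N})$, and it can be corrected in $\g$ by a vector of size $O(t)$. Both corrections use only that brackets of length at most $N$ span. They are therefore uniform in $x$, and singular points need no special treatment.

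We add some remarks on sources and scope.
\begin{enumerate}
\item The subspaces $K_{x,t}$ and their role are due to Mohsen. Our Lemma \ref{lem:loop} replaces his use of the period bounding lemma. It rests on a Lipschitz estimate in the spirit of Yorke \cite{Yor}.
\item Lemmas \ref{lem:chen} and \ref{lem:holder} are classical, and we include their short proofs. The first is the truncated Chen--Fliess expansion \cite{Chen,Fli}. The second is the H\"older bound for $d$, see \cite{NSW}. The iteration by which we derive it is of the kind used in \cite{KS,GOT}. Modelling H\"ormander vector fields on a free nilpotent group goes back to Rothschild and Stein \cite{RS}.
\item Running one control in two systems and then correcting the endpoint is Bella\"iche's method at a fixed base point \cite{Bel}, where the exponent $1/N$ also appears. See \cite{LNT} for sharper rates on Lie groups. Uniform estimates near singular points, up to multiplicative constants, are given in \cite{Jean}. Convergence of distances is deduced from convergence of vector fields in \cite{ALN,DM}. Here the rescaled vector fields are never required to converge. What we add is Theorem \ref{thm:B} and the resulting proof of Theorem \ref{thm:A}.
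\item Besides basic Lie theory and differential equations, we use only Chow's theorem \cite{Chow} on the group $G$. We do not reprove the results of \cite{Moh} on the structure of the groupoid, which have applications of their own.
\end{enumerate}

\textbf{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:controls} collects the formal properties of controls and states three lemmas.
\item Section \ref{sec:proofs} proves these lemmas.
\item Section \ref{sec:GH} proves Theorems \ref{thm:B} and \ref{thm:A}.
\item Section \ref{sec:osc} deduces the form of Theorem \ref{thm:A} with osculating groups, which is \cite[Theorem 8.3]{Moh}.
\end{itemize}

\textbf{Notations and Conventions.}
\begin{itemize}
\item The distance $d(y,z)$ is the infimum of $\int_0^1|w|$ over the $w\in L^1([0,1],\R^m)$ for which a solution of $\gamma'=\sum_iw_iX_i(\gamma)$ joins $y$ to $z$. This is the usual infimum of lengths of horizontal paths \cite[Chapter 3]{ABB}. We do not assume completeness.
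\item We realise $\g$ as the Lie algebra generated by the $e_i$ in the tensor algebra of $\R^m$ truncated above degree $N$, which we call $A$; see \cite{Reu}. We give $A$ the Euclidean norm $|\cdot|$ for which the words in the $e_i$ are orthonormal. The product of $G$ is defined by $e^{gh}=e^he^g$ in $A$. This is the convention of \cite{Moh}, for which $[v,w]^R=[v^R,w^R]$. The identity of $G$ is $0$, and $g^{-1}=-g$.
\item All estimates are local, so we work in a chart of $M$ identified with $\R^{\dim M}$. \emph{Bounded} points range over a compact subset of the chart. Bounded controls and bounded elements of $\g$ range over sets of bounded norm. The notation $a=O(b)$ means that $|a|\le Cb$ for $0<t\le t_0$, where $C$ and $t_0\le1$ depend only on the vector fields, the chart and these bounds.
\end{itemize}

\section{Controls}\label{sec:controls}
On compact sets, $\natural_t(v)$ and its first derivatives are $O(t|v|)$. Hence, for small $t$, the trajectory of a bounded control from a bounded point exists on $[0,1]$ and stays within Euclidean distance $O(t)$ of that point. In particular its endpoint is again bounded. By Gronwall's lemma, $E(u)$ is bounded when $u$ is.

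Let $u*v$ be the control which runs $v$ and then $u$, each at double speed, and let $\bar u(s)=-u(1-s)$. Then $\norm{u*v}=\norm u+\norm v$, $\norm{\bar u}=\norm u$, and
\[
\Phi_t^{u*v}=\Phi_t^u\circ\Phi_t^v,\quad \Phi_t^{\bar u}=(\Phi_t^u)^{-1},\quad
E(u*v)=E(u)E(v),\quad E(\bar u)=E(u)^{-1}.
\]
We regard $g\in\g$ as a constant control, so that $E(g)=g$. A zero of a vector field is fixed by its flow. Thus
\begin{equation}\label{eq:fix}
\Phi_t^\ell(x)=x\qquad\text{for all }\ell\in K_{x,t}.
\end{equation}

\textbf{Distances.} A control is \emph{horizontal} if it takes values in $\g^1=\R^m$. Let $H$ be a closed subgroup of $G$. With $w$ ranging over horizontal controls, the definitions of the three distances read
\begin{equation}\label{eq:dist}
\begin{aligned}
t^{-1}d(y,z)&=\inf\{\norm w:\Phi_t^w(y)=z\},\\
d_G(g,h)&=\inf\{\norm w:E(w)g=h\},\\
d_{G/H}(gH,hH)&=\inf\{\norm w:E(w)g\in hH\}=d_G(g,hH).
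\end{aligned}
\end{equation}
Chow's theorem says that $d_G$ is finite and induces the usual topology of $G$. Since $d_G(0,\alpha_\lambda g)=\lambda d_G(0,g)$, compactness shows that $d_G(0,g)$ is comparable to $\max_j|g_j|^{1/j}$, where $g_j\in\g^j$ are the components of $g$. Moreover $d_G(g,h)=d_G(0,hg^{-1})$, and the product of $G$ is polynomial. So $d_G$ and $|\cdot|$ have the same bounded sets, and
\begin{equation}\label{eq:G}
d_G(g,h)=O(|g-h|^{1/N})\qquad\text{for bounded }g,h.
\end{equation}

\textbf{Three estimates.} In the following lemmas, the points $y,z$ and the controls $u,v$ are bounded.

\begin{lem}\label{lem:chen}
If $E(u)=E(v)$, then $\Phi_t^u(y)-\Phi_t^v(y)=O(t^{N+1})$.
\end{lem}

\begin{lem}\label{lem:loop}
If $\Phi_t^u(y)=y$, then there is $\ell\in K_{y,t}$ with $E(u)-\ell=O(t)$.
\end{lem}

\begin{lem}\label{lem:holder}
If $|y-z|\le t^N$, then $d(y,z)=O(t)$. Consequently, if $y-z=O(t^{N+1})$, then $d(y,z)=O(t^{1+1/N})$.
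\end{lem}

\section{Proofs of the results in Section \ref{sec:controls}}\label{sec:proofs}
\subsection{Proof of Lemma \ref{lem:chen}}
Extend $\natural_t$ linearly to $A$ by sending a word $e_{i_1}\cdots e_{i_j}$, with $0\le j\le N$, to the differential operator $t^jX_{i_1}\cdots X_{i_j}$. This map is multiplicative on pairs of words of total length at most $N$. So for a coordinate function $f$ we have, on compact sets,
\[
\natural_t(a)\natural_t(b)f-\natural_t(ab)f=O(t^{N+1}|a||b|),\qquad a,b\in A.
\]
Let $\gamma$ be the trajectory of $u$ from $y$, and let $g$ be its trajectory in $G$. By our convention on the product, $S=e^{g}$ solves $S'=Su$ in $A$. Hence $T(s)=S(s)^{-1}S(1)$ satisfies
\[
T'=-uT,\qquad T(0)=e^{E(u)},\qquad T(1)=1,
\]
and it is bounded by Gronwall's lemma. For almost every $s$,
\[
\frac{d}{ds}\Big[\big(\natural_t(T(s))f\big)(\gamma(s))\Big]
=\big(\natural_t(u)\natural_t(T)f-\natural_t(uT)f\big)(\gamma(s))
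=O(t^{N+1}|u(s)|).
\]
Integrating over $[0,1]$ gives
\[
f(\Phi_t^u(y))=\big(\natural_t(e^{E(u)})f\big)(y)+O(t^{N+1}).
\]
The main term depends on $u$ only through $E(u)$.\qed

\subsection{Two facts about constant controls}
Let $y$ be bounded.
\begin{enumerate}
\item[(a)] For every vector $\xi$ there is $v\in\g$ with $\natural_t(v)(y)=\xi$ and $v=O(t^{-N}|\xi|)$.
\item[(b)] For bounded $v\in\g$, we have $\Phi_t^v(y)-y=\natural_t(v)(y)+O\big(t\,|\natural_t(v)(y)|\big)$.
\end{enumerate}
For (a), the linear map $v\mapsto\natural(v)(y)$ is onto and depends continuously on $y$. So it has right inverses which are bounded uniformly on compact sets. Compose them with $\alpha_{1/t}$, whose norm is at most $t^{-N}$.

For (b), let $\gamma$ be the integral curve of $Z=\natural_t(v)$ from $y$, and put $D=\max_{0\le s\le1}|\gamma(s)-y|$. The field $Z$ is $Ct$-Lipschitz on the Euclidean unit ball around $y$, which contains $\gamma$. Therefore
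\[
|\gamma(s)-y-sZ(y)|\le CtD,\qquad 0\le s\le1.
\]
When $Ct\le\frac12$ this gives $D\le2|Z(y)|$. Now take $s=1$.

\subsection{Proof of Lemma \ref{lem:loop}}
Put $g=E(u)$. Lemma \ref{lem:chen} gives $\Phi_t^g(y)-y=O(t^{N+1})$. By (b), for small $t$,
\[
|\natural_t(g)(y)|\le2|\Phi_t^g(y)-y|=O(t^{N+1}).
\]
By (a) there is $v=O(t)$ with $\natural_t(v)(y)=\natural_t(g)(y)$. Take $\ell=g-v$.\qed

\subsection{Proof of Lemma \ref{lem:holder}}
By (a) there is a bounded $v\in\g$ with $\natural_t(v)(y)=z-y$, and by (b) we have $\Phi_t^v(y)=z+O(t^{N+1})$. Choose a horizontal control $w$ with $E(w)=v$ and $\norm w\le d_G(0,v)+1$. By Lemma \ref{lem:chen}, the point $y'=\Phi_t^w(y)$ is joined to $y$ by a horizontal path of length at most $Ct$, and
\[
|y'-z|\le Ct^{N+1}\le(t/2)^N
\]
for small $t$. We can thus repeat the construction with $(y',t/2)$ in place of $(y,t)$, and so on. All starting points lie within Euclidean distance $1$ of $z$, so the same constants serve at every step. The concatenation of these paths is a horizontal path from $y$ to $z$ of length at most $2Ct$.

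For the second assertion, apply the first with $|y-z|^{1/N}$ in place of $t$.\qed

\section{Rescaled distance and Gromov--Hausdorff limits}\label{sec:GH}
\subsection{Proof of Theorem \ref{thm:B}}
After covering $Q$ by finitely many compact sets, we may assume that it lies in one chart. Put
\[
y=\Phi_t^u(x),\quad z=\Phi_t^v(x),\quad g=E(u),\quad h=E(v),
\]
and let $\rho=t^{-1}d(y,z)$ and $\Delta=d_G(g,hK_{x,t})$. Since $0\in K_{x,t}$, we have $\Delta\le d_G(g,h)=O(1)$.

\textbf{Upper bound for $\rho$.} Choose $\ell\in K_{x,t}$ and a horizontal control $w$ with $E(w)g=h\ell$ and $\norm w\le\Delta+t$. Then $w$ is bounded, and so is $\ell=h^{-1}E(w)g$. The controls $w*u$ and $v*\ell$ have the same image under $E$. The first takes $x$ to $\Phi_t^w(y)$. By \eqref{eq:fix}, the second takes $x$ to $z$. Lemmas \ref{lem:chen} and \ref{lem:holder} give $d(\Phi_t^w(y),z)=O(t^{1+1/N})$. Hence
\[
\rho\le\norm w+O(t^{1/N})\le\Delta+O(t^{1/N}).
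\]
In particular $\rho=O(1)$.

\textbf{Lower bound for $\rho$.} Choose a horizontal control $w$ with $\Phi_t^w(y)=z$ and $\norm w\le\rho+t$. The bounded control $\bar v*w*u$ takes $x$ to itself. By Lemma \ref{lem:loop} there is $\ell\in K_{x,t}$ with $h^{-1}E(w)g-\ell=O(t)$, and so $E(w)g-h\ell=O(t)$. By \eqref{eq:G},
\[
\Delta\le d_G(g,E(w)g)+d_G(E(w)g,h\ell)\le\norm w+O(t^{1/N})\le\rho+O(t^{1/N}).
\]
The two bounds prove the theorem.\qed

\subsection{Proof of Theorem \ref{thm:A}}
Write $K_n=K_{x_n,t_n}$. Let $\theta_n$ be the norm of the difference of the orthogonal projections onto $K_n$ and onto $\h$. By hypothesis $\theta_n\to0$.

\textbf{The subgroup.} Let $g,h\in\h$, and let $g_n,h_n$ be their projections onto $K_n$. By \eqref{eq:fix}, the control $g_n*h_n$ fixes $x_n$ at scale $t_n$. By Lemma \ref{lem:loop}, the product $g_nh_n$ lies within $O(t_n)$ of $K_n$. In the limit, $gh\in\h$. Also $g^{-1}=-g\in\h$. So the linear subspace $\h$ is a closed subgroup $H$ of $G$. The Lie algebra of $H$ is its tangent space at $0$, which is $\h$.

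\textbf{The limit.} Let $g,h\in G$ be bounded. In the infima defining $d_G(g,hK_n)$ and $d_G(g,hH)$, only elements $\ell$ with $d_G(g,h\ell)\le d_G(g,h)$ matter, and these are bounded. Projecting such an element from one of the two subspaces onto the other moves it by $O(\theta_n)$. So \eqref{eq:G} and \eqref{eq:dist} give
\begin{equation}\label{eq:KH}
d_G(g,hK_n)=d_{G/H}(gH,hH)+O(\theta_n^{1/N}).
\end{equation}

Fix $R>0$. For large $n$, consider the relation
\[
\mathcal C_n=\big\{\big(\Phi_{t_n}^w(x_n),\,E(w)H\big):w\text{ horizontal},\ \norm w<R\big\}\subseteq M\times G/H.
\]
It contains $(x_n,H)$. By \eqref{eq:dist}, its two projections are exactly the open balls of radius $R$ in $(M,t_n^{-1}d,x_n)$ and in $(G/H,d_{G/H},H)$. By Theorem \ref{thm:B} and \eqref{eq:KH}, any two pairs $(y,p),(y',p')\in\mathcal C_n$ satisfy
\[
t_n^{-1}d(y,y')-d_{G/H}(p,p')=O\big((t_n+\theta_n)^{1/N}\big).
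\]
Thus $\mathcal C_n$ is a correspondence between the two balls which matches their centres and whose distortion tends to $0$. As $R$ is arbitrary, this proves pointed Gromov--Hausdorff convergence; see \cite[Sections 7.3 and 8.1]{BBI}.\qed

\begin{rem}
The proof gives a rate: the Gromov--Hausdorff distance between the balls of radius $R$ is $O((t_n+\theta_n)^{1/N})$.
\end{rem}

\begin{rem}
Choose a basis of $K_{x,1}$ whose components of highest degree are linearly independent. As $t\to0^+$, the subspace $K_{x,t}=\alpha_{1/t}(K_{x,1})$ converges to the span of these components. So the case $x_n=x$ of Theorem \ref{thm:A} recovers the tangent cone of Mitchell and Bella\"iche.
\end{rem}

\section{Osculating groups}\label{sec:osc}
In \cite[Theorem 8.3]{Moh} the limit is described through the modules generated by the vector fields. We recall this formulation, and derive it from Theorem \ref{thm:A} by linear algebra.

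Let $0=\cF^0\subseteq\cF^1\subseteq\dots\subseteq\cF^N=\cX(M)$ be finitely generated $C^\infty(M)$-modules of vector fields with $\cF^{j+1}=\cF^j+[\cF^j,\cF^1]$ for $j\ge1$. Let $I_x$ be the ideal of functions vanishing at $x$. The bracket of vector fields makes
\[
\gr_x=\bigoplus_{j=1}^N\cF^j/(\cF^{j-1}+I_x\cF^j)
\]
a graded nilpotent Lie algebra, which we also regard as a group.

A \emph{graded basis} is a finite dimensional graded space $V=V^1\oplus\dots\oplus V^N$ with a linear map $\natural':V\to\cX(M)$ such that $\natural'(V^1\oplus\dots\oplus V^j)$ generates $\cF^j$ for each $j$. Define $\natural'_t$ and $K'_{x,t}\subseteq V$ as we did for $\g$. Let $\pi':V\to\gr_x$ be the linear map sending $v\in V^j$ to the class of $\natural'(v)$ in the $j$-th summand. It is onto.

Fix a Euclidean norm on $V^1$, and let $X_1,\dots,X_m$ be the images of an orthonormal basis. These fields generate $\cF^1$ and define the distance $d$. By induction on $j$, their brackets of length at most $j$ generate $\cF^j$, so $(\g,\natural)$ is also a graded basis. The corresponding map $\pi:\g\to\gr_x$ is a surjective homomorphism of Lie algebras, and hence of groups.

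\begin{theorem}
Let $L\subseteq\gr_x$ be a linear subspace of codimension $\dim M$. Suppose that $x_n\to x$, $t_n\to0^+$ and $K'_{x_n,t_n}\to\pi'^{-1}(L)$. Then $L$ is a subgroup of $\gr_x$, and $(M,t_n^{-1}d,x_n)$ converges to $(\gr_x/L,L)$ with the Carnot--Carath\'eodory distance of the vector fields induced by $\pi(e_1),\dots,\pi(e_m)$.
\end{theorem}

\begin{proof}
Let $(v_a)$ be a homogeneous basis of $V$, with degrees $j_a$. For each element $b\in\g^j$ of a homogeneous basis of $\g$, write $\natural(b)=\sum_{j_a\le j}f_{ab}\,\natural'(v_a)$ with smooth functions $f_{ab}$. Define linear maps $P_{y,t}:\g\to V$, continuous in $(y,t)\in M\times[0,\infty)$, by
\[
P_{y,t}(b)=\sum_{j_a\le j}t^{\,j-j_a}f_{ab}(y)\,v_a.
\]
For $t>0$ we have $\natural'_t(P_{y,t}b)(y)=\natural_t(b)(y)$, so $P_{y,t}(K_{y,t})\subseteq K'_{y,t}$. At $t=0$ we have $\pi'\circ P_{x,0}=\pi$. Hence every limit point $\h$ of $(K_{x_n,t_n})$ satisfies $P_{x,0}(\h)\subseteq\pi'^{-1}(L)$, that is, $\h\subseteq\pi^{-1}(L)$. Both spaces have codimension $\dim M$, so they are equal.

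By compactness of the Grassmannian, $K_{x_n,t_n}\to\pi^{-1}(L)$. Theorem \ref{thm:A} therefore applies with $H=\pi^{-1}(L)$, and $L=\pi(H)$ is a subgroup. Finally, $\pi$ induces an equivariant diffeomorphism $G/H\to\gr_x/L$. It carries the vector field induced by $e_i$ to the one induced by $\pi(e_i)$, so it is an isometry.
\end{proof}

\end{document}
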